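\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pol}{\operatorname{Pol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$L_p$-C$^\ast$-algebras of orthogonal free quantum groups]
{$L_p$-C$^\ast$-Algebras of Orthogonal Free Quantum Groups: A Short Proof of the Brannan--Ruan Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brannan and Ruan proved that for $2<p<\infty$ the $L_p$-C$^\ast$-algebras of a non-amenable unimodular orthogonal free quantum group are exotic, are pairwise non-isomorphic as Hopf C$^\ast$-algebras, and have a unique trace. We give a short proof starting from the fusion rules and the orthogonality relations. The completions are told apart by the norm of the fundamental character, which we compute. Uniqueness of trace, the case $p=2$ included, comes from two facts: the Fourier coefficients of a state on an $L_p$-C$^\ast$-algebra tend to zero, while the norms of the non-trivial Fourier coefficients of a trace are non-decreasing along each parity class.
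\end{abstract}
\maketitle

\section{Introduction} \label{section:intro}

The group algebra of a non-amenable discrete group has two distinguished C$^\ast$-norms, the full one and the reduced one. One may ask for norms strictly between them that still respect the coproduct. Brown and Guentner \cite{BrGu} obtained candidates from the representations that have $\ell_p$ coefficients on a dense subspace. For free groups, Okayasu \cite{Ok}, and independently Higson and Ozawa, showed that these norms are distinct for $2\le p<\infty$, and Okayasu proved that each completion has a unique trace. For quantum groups, intermediate norms of this kind were studied by Kyed and So{\l}tan \cite{KySo}, who call them \textit{exotic quantum group norms}.

In \cite{BrRu}, Brannan and Ruan extended the $\ell_p$-construction to unimodular discrete quantum groups. Their main theorem concerns the $L_p$-C$^\ast$-algebras $C^*_p(\F O_F)$ of the orthogonal free quantum groups $\F O_F$ of Van Daele and Wang \cite{VaWa}. These algebras lie between the universal and reduced C$^\ast$-algebras $C_u(O_F^+)$ and $C(O_F^+)$ of the compact dual $O_F^+$. The goal of this paper is a short, self-contained proof of that theorem.

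\begin{thm}[{\cite[Theorem 1.1]{BrRu}}; Theorems \ref{thm:norm} and \ref{thm:trace} and Section \ref{section:applications}] \label{thm:main}
Let $N\ge 3$, and let $F\in \mathrm{GL}_N(\C)$ be a scalar multiple of a unitary matrix such that $F\bar F\in\R 1$.
\begin{enumerate}
\item \label{exotic} If $2<p<\infty$, neither of the canonical surjections
\[C_u(O_F^+)\to C^*_p(\F O_F)\to C(O_F^+)\]
is injective. Thus the norm of $C^*_p(\F O_F)$ is an exotic quantum group norm on $\Pol(O_F^+)$.
\item \label{noniso} The Hopf C$^\ast$-algebras $C^*_p(\F O_F)$, $2<p<\infty$, are pairwise non-isomorphic. None of them is isomorphic to $C_u(O_F^+)$ or to $C(O_F^+)$, even as a C$^\ast$-algebra.
\item \label{unique} If $2\le p<\infty$, then $C^*_p(\F O_F)$ has exactly one tracial state.
\end{enumerate}
\end{thm}

The proof in \cite{BrRu} rests on an $L_q$-version of the property of rapid decay, obtained from explicit formulas for intertwiners by operator space methods and complex interpolation. Together with the Haagerup property, this yields a description of the positive definite functions that extend to $C^*_p(\F O_F)$. For \eqref{unique}, the authors interpolate a second time, between an operator space estimate on $L_1$ and the $L_2$-estimate for conjugation by generators due to Vaes and Vergnioux \cite[Section 7]{VaVe}. For \eqref{noniso} they also quote the simplicity of $C(O_F^+)$ from \cite{VaVe}. For the reduced algebra there is another route to uniqueness of trace, through boundary actions \cite{KKSV}.

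We use none of these results. The completions are separated by a single number: if $\chi$ is the fundamental character and $\rho+\rho^{-1}=N$, then
\[\|\chi\|_{C^*_p}=\rho^{1-2/p}+\rho^{-1+2/p}\qquad(2<p<\infty).\]
The upper bound here is just H\"older's inequality. For \eqref{unique} we compare two properties of Fourier coefficients. For a state on $C^*_p(\F O_F)$ they tend to zero in operator norm. For a trace, the spectrum of the modulus of the $n$th coefficient reappears in that of the $(n+2)$nd when $n\ge1$, because traciality is invariance under rotation of tensor factors. The latter fact plays the role of the infinite conjugacy classes of a free group. Both properties are derived from one partial trace, \eqref{eqn:partial} below. Finally, \eqref{unique} gives the abstract non-isomorphisms in \eqref{noniso}, so simplicity is not needed. The description of positive definite functions in \cite{BrRu} and the results there on unitary free quantum groups are not part of Theorem \ref{thm:main}, and we do not reprove them.

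Several ingredients are borrowed. Estimating norms through moments (Lemma \ref{lem:moments}) goes back to Cowling, Haagerup and Howe \cite{CoHaHo}, and is also used in \cite{Ok,BrRu}. The central states of Lemma \ref{lem:central}, and the averaging that produces them, are due to Brannan \cite{Br} (see \cite{DeFrYa} for general $F$). They provide the separating examples in \cite{BrRu} as well, much as spherical functions do for groups \cite{LaSi,HeLaSi}. Lemma \ref{lem:entangled} is a weak form of an inequality of Vergnioux \cite[Section 4]{Ve}, stated in terms of entanglement by Brannan and Collins \cite[Proposition 3.1]{BrCo}. We keep their Cauchy--Schwarz step, but by accepting a worse exponential rate we avoid evaluating $\theta$-nets. Adding rotations to the Temperley--Lieb intertwiners is the idea behind Jones's annular theory \cite{Jo}, and rotations occur in work on the radial subalgebra of $O_N^+$ \cite{FrVe,VeWa}. The traces on $\Pol(O_N^+)$ that are also central were classified in \cite{FrSkWa}.

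Section \ref{section:prelims} sets up notation and recalls the standard facts that we take for granted. In Section \ref{section:character} we compute the norm of $\chi$, and in Section \ref{section:trace} we prove uniqueness of trace. Theorem \ref{thm:main} is deduced in Section \ref{section:applications}.

\section{Preliminaries} \label{section:prelims}

Inner products are linear in the first variable, $\omega_{\xi,\eta}=\langle\,\cdot\,\xi|\eta\rangle$, and $\iota$ is the identity map. Tensor products of C$^\ast$-algebras are minimal. Rescaling $F$ does not change $O_F^+$, so we assume throughout that $F$ is unitary and $F\bar F=\pm1$. We fix $N\ge3$ and define $\rho>1$ by $\rho+\rho^{-1}=N$.

\subsection{Orthogonal free quantum groups} \label{section:OF}

Let $\Pol=\Pol(O_F^+)$ be the universal unital $\ast$-algebra generated by the entries of a unitary $N\times N$ matrix $U=[u_{ij}]$ with $U=F\bar UF^{-1}$, where $\bar U=[u_{ij}^*]$. It is a Hopf $\ast$-algebra with coproduct $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, counit $\epsilon$, antipode $\kappa$, and a faithful Haar state $h$. Its enveloping C$^\ast$-algebra is $C_u(O_F^+)$, and its completion in the GNS representation $\lambda$ of $h$ is $C(O_F^+)$.

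If $V\in\mc B(H)\otimes\Pol$ is a finite-dimensional unitary representation of $O_F^+$, we write $V_{\xi,\eta}=(\omega_{\xi,\eta}\otimes\iota)V$ for its coefficients. Thus $V_{\xi,\eta}V'_{\xi',\eta'}=(V\otimes V')_{\xi\otimes\xi',\eta\otimes\eta'}$. Besides the Peter--Weyl theory of compact quantum groups \cite{Wo}, we use two standard facts.
\begin{enumerate}
\item[(a)] By Banica \cite{Ba}, the irreducible representations can be listed as $(U^n)_{n\in\N_0}$, with $U^0=1$, $U^1=U$ and
\[U^n\otimes U^k\cong\bigoplus_{r=0}^{\min\{n,k\}}U^{n+k-2r}.\]
Write $U^n=[u^n_{ij}]\in\mc B(H_n)\otimes \Pol$ and $d_n=\dim H_n$.
\item[(b)] Since $F$ is unitary, $O_F^+$ is of Kac type. That is, $h$ is a trace, the anti-automorphism $\kappa$ preserves adjoints, and
\[\kappa(u^n_{ij})=(u^n_{ji})^*,\qquad h\big(u^n_{ik}(u^n_{jl})^*\big)=d_n^{-1}\delta_{ij}\delta_{kl}.\]
Moreover $[(u^n_{ij})^*]$ is unitary, and is unitarily equivalent to $U^n$.
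\end{enumerate}

By (a), $U^n$ occurs exactly once in $U^{\otimes n}$. We identify $H_n$ with the corresponding subspace of $H_1^{\otimes n}$, where $H_1=\C^N$, and let $\Pi_n$ be the projection onto it. Then $H_{n+k}\subseteq H_n\otimes H_k$.

Define the Chebyshev polynomials by $S_{-1}=0$, $S_0=1$ and $XS_n=S_{n+1}+S_{n-1}$, so that
\begin{equation}\label{eqn:cheb}
S_n(s+s^{-1})=\sum_{j=0}^ns^{n-2j}.
\end{equation}
The \textit{fundamental character} $\chi=\sum_iu_{ii}$ is self-adjoint, and (a) gives $\sum_iu^n_{ii}=S_n(\chi)$ and $d_n=S_n(N)$. With $d_{-1}=0$, it follows from \eqref{eqn:cheb} that
\begin{equation}\label{eqn:dim}
\rho\,d_{n-1}\le d_n,\qquad \rho^n\le d_n\le(n+1)\rho^n\qquad(n\in\N_0).
\end{equation}

\subsection{$L_p$-representations and $L_p$-C$^\ast$-algebras}

The \textit{Fourier coefficients} of a linear functional $\varphi$ on $\Pol$ are the operators $\varphi_n=(\iota\otimes\varphi)U^n\in\mc B(H_n)$. They determine $\varphi$, and $h_n=0$ for $n\ge1$. If $V\cong\bigoplus_jU^{l_j}$, then $(\iota\otimes\varphi)V\cong\bigoplus_j\varphi_{l_j}$ under the same unitary. For $2\le p<\infty$ and $0<\theta<1$, put
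\[\|\varphi\|_{L_p}=\Big(\sum_{n\in\N_0}d_n\Tr|\varphi_n|^p\Big)^{1/p},\qquad |\varphi|_\theta=\sup_{n\in\N_0}\theta^{-n}\|\varphi_n\|.\]
Since $\|\varphi_n\|^p\le\Tr|\varphi_n|^p\le d_n\|\varphi_n\|^p$, the estimates \eqref{eqn:dim} show that
\begin{align}
\|\varphi\|_{L_p}<\infty&\implies|\varphi|_\theta<\infty\ \text{ for all }\theta\ge\rho^{-1/p},\label{eqn:Lp-to-decay}\\
|\varphi|_\theta<\infty\ \text{ for some }\theta<\rho^{-2/p}&\implies\|\varphi\|_{L_p}<\infty.\label{eqn:decay-to-Lp}
\end{align}

\begin{defn}
A unital $\ast$-representation $\pi:\Pol\to\mc B(K)$ is an \textit{$L_p$-representation} if $K$ has a dense subspace $K_0$ such that $\|\omega_{v,w}\circ\pi\|_{L_p}<\infty$ for all $v,w\in K_0$. We write $C^*_p=C^*_p(\F O_F)$ for the completion of $\Pol$ with respect to
\[\|x\|_{C^*_p}=\sup\{\|\pi(x)\|:\pi\text{ is an $L_p$-representation}\}.\]
\end{defn}

This is the definition of \cite[Sections 3 and 4]{BrRu}, written on $\Pol$. The coefficient function attached there to $(v,w)$ is the sequence of adjoints of the Fourier coefficients of $\omega_{w,v}\circ\pi$, so the two conditions agree.

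For $y,z\in\Pol$, the functional $h(y\,\cdot\,z)$ has finitely many non-zero Fourier coefficients. Hence $\lambda$ is an $L_p$-representation. This gives the surjections in Theorem \ref{thm:main}\eqref{exotic}, and shows that $h$ extends to a tracial state on $C^*_p$.

The coproduct also extends, by the argument of \cite{BrGu,BrRu}. Direct sums of $L_p$-representations are $L_p$-representations, so there is one, say $\pi$, that is isometric for $\|\cdot\|_{C^*_p}$. The Fourier coefficients of $(\varphi\otimes\psi)\Delta$ are $\varphi_n\psi_n$. Therefore $(\pi\otimes\pi)\Delta$ is an $L_p$-representation, with the algebraic tensor square of $K_0$ as dense subspace, and $\Delta$ extends to $C^*_p\to C^*_p\otimes C^*_p$. So $\|\cdot\|_{C^*_p}$ is a quantum group norm, and $(C^*_p,\Delta)$ is a compact quantum group with Haar state $h$.

All our upper bounds come from the following lemma.

\begin{lem}\label{lem:moments}
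Let $x\in\Pol$ and $M>0$. Suppose that $\sup_mM^{-2m}\varphi((x^*x)^m)<\infty$ for every state $\varphi$ on $\Pol$ with $\|\varphi\|_{L_p}<\infty$. Then $\|x\|_{C^*_p}\le M$.
\end{lem}

\begin{proof}
Let $\pi$ be an $L_p$-representation, $v\in K_0$ a unit vector and $\varphi=\omega_{v,v}\circ\pi$. Jensen's inequality gives $\|\pi(x)v\|^{2m}\le\varphi((x^*x)^m)$. Letting $m\to\infty$, we get $\|\pi(x)v\|\le M$, and $K_0$ is dense.
\end{proof}

\section{The norm of the fundamental character} \label{section:character}

The aim of this section is the following formula.

\begin{thm}\label{thm:norm}
Let $2<p<\infty$ and $\sigma=\rho^{1-2/p}$. Then $\|\chi\|_{C^*_p}=\sigma+\sigma^{-1}$.
\end{thm}

For the lower bound we need the central states of \cite{Br}. We include their construction.

\begin{lem}\label{lem:central}
For every $a\in[2,N]$ there is a state $\varphi$ on $\Pol$ with $\varphi_n=d_n^{-1}S_n(a)1$ for all $n$.
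\end{lem}

\begin{proof}
The unitary matrices $g$ with $g=F\bar gF^{-1}$ are those commuting with the real or quaternionic structure $\xi\mapsto F\bar\xi$. They form a conjugate of $O(N)$ or $Sp(N/2)$. This group has elements with $\lfloor N/2\rfloor$ pairs of eigenvalues $e^{\pm i\alpha}$, for any $\alpha$, and one further eigenvalue $1$ if $N$ is odd. So we can choose $g$ with $\Tr g=a$. Let $\epsilon_g$ be the $\ast$-character $u_{ij}\mapsto g_{ij}$ of $\Pol$.

By (b), right multiplication by $\kappa(x)$ defines a $\ast$-representation $x\mapsto\lambda'(x)$ on the GNS space of $h$, and it commutes with $\lambda$. Hence, in Sweedler's notation,
\[x\mapsto\sum\lambda(x_{(1)})\,\epsilon_g(x_{(2)})\,\lambda'(x_{(3)})\]
is a $\ast$-representation. Its vector state $\varphi$ at the vector $1$ satisfies
\[\varphi(u^n_{ij})=\sum_{k,l}\epsilon_g(u^n_{kl})\,h\big(u^n_{ik}(u^n_{jl})^*\big)=\frac{\delta_{ij}}{d_n}\,\epsilon_g(S_n(\chi))=\frac{\delta_{ij}}{d_n}\,S_n(a).\qedhere\]
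\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $\varphi$ be a state with $\|\varphi\|_{L_p}<\infty$. By H\"older's inequality, the subadditivity of $y\mapsto y^{1-2/p}$, and \eqref{eqn:cheb},
\[|\varphi(S_n(\chi))|=|\Tr\varphi_n|\le d_n^{1-2/p}\|\varphi\|_{L_p}\le S_n(\sigma+\sigma^{-1})\|\varphi\|_{L_p}.\]
The recursion for $S_n$ shows that $X^{2m}$ is a linear combination of the $S_n$ with non-negative coefficients. Hence $\varphi(\chi^{2m})\le(\sigma+\sigma^{-1})^{2m}\|\varphi\|_{L_p}$, and Lemma \ref{lem:moments} gives the upper bound.

Now let $1<s<\sigma$, and let $\varphi$ be the state of Lemma \ref{lem:central} with $a=s+s^{-1}$. Put $\theta=s/\rho<\rho^{-2/p}$. Then $|\varphi|_\theta<\infty$ by \eqref{eqn:cheb} and \eqref{eqn:dim}. Let $y$ and $z$ be coefficients of $U^j$ and $U^k$, and let $\psi=\varphi(y\,\cdot\,z)$. The operator $\psi_n$ is obtained by applying two fixed vector functionals to the outer legs of $(\iota\otimes\varphi)(U^j\otimes U^n\otimes U^k)$. The latter is a direct sum of operators $\varphi_l$ with $l\ge n-j-k$, so its norm is at most $\theta^{n-j-k}|\varphi|_\theta$. Thus $|\psi|_\theta<\infty$, and $\|\psi\|_{L_p}<\infty$ by \eqref{eqn:decay-to-Lp}. By linearity the same holds for all $y,z\in\Pol$, so the GNS representation of $\varphi$ is an $L_p$-representation. Therefore $\|\chi\|_{C^*_p}\ge\varphi(\chi)=s+s^{-1}$, and we let $s\to\sigma$.
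\end{proof}

\section{Uniqueness of trace} \label{section:trace}

In this section we prove part \eqref{unique} of Theorem \ref{thm:main}.

\begin{thm}\label{thm:trace}
For $2\le p<\infty$, the only tracial state on $C^*_p$ is $h$.
\end{thm}

We begin with two lemmas of finite-dimensional linear algebra. They give the decay of states (Proposition \ref{prop:decay}) and the monotonicity of traces (Proposition \ref{prop:monotone}), respectively. The hypothesis $N\ge3$ enters through the inequality
\[\gamma:=N-2\rho^{-1}=\sqrt{N^2-4}>1.\]

\subsection{The highest weight projections}

Let $(e_i)$ be the standard basis of $H_1$ and let $f_i=Fe_i$, which is a second orthonormal basis. As $F^{\mathsf T}=\pm F$, we have
\[t:=\sum_ie_i\otimes f_i=\pm\sum_if_i\otimes e_i.\]
The defining relations say that $t$ is a fixed vector of $U\otimes U$. We view it as an intertwiner $\C\to H_1\otimes H_1$.

Put $\Pi_n^\perp=1-\Pi_n$. On $H_n\otimes H_1$ and on $H_1\otimes H_n$, the projection $\Pi_{n+1}^\perp$ has rank $d_{n-1}$. Its partial traces over $H_1$ are
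\begin{equation}\label{eqn:partial}
(1\otimes t^*)(\Pi_{n+1}^\perp\otimes1)(1\otimes t)=\frac{d_{n-1}}{d_n}\,1=(t^*\otimes1)(1\otimes\Pi_{n+1}^\perp)(t\otimes1)\quad\text{on }H_n.
\end{equation}
Indeed, both are intertwiners of $U^n$, hence scalars, and both have trace $d_{n-1}$. Equivalently, for $\xi\in H_n$,
\begin{equation}\label{eqn:partial-vector}
\sum_i\|\Pi_{n+1}^\perp(\xi\otimes e_i)\|^2=\sum_i\|\Pi_{n+1}^\perp(e_i\otimes\xi)\|^2=\frac{d_{n-1}}{d_n}\|\xi\|^2\le\rho^{-1}\|\xi\|^2.
\end{equation}
For $n,k\ge1$, consider the intertwiner
\[W=W_{n,k}=(\Pi_n\otimes\Pi_k)(1\otimes t\otimes1):H_{n-1}\otimes H_{k-1}\to H_n\otimes H_k.\]
We have $t^*t=N$ and $\Pi_n\otimes\Pi_k\ge1-\Pi_n^\perp\otimes1-1\otimes\Pi_k^\perp$. Hence \eqref{eqn:partial} and \eqref{eqn:dim} give
\begin{equation}\label{eqn:W}
W^*W\ge N-2\rho^{-1}=\gamma.
\end{equation}

We write $Q_l$ for the projection of a representation space onto its $U^l$-isotypic component.

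\begin{lem}\label{lem:entangled}
If $l=n+k-2r$ with $0\le r\le\min\{n,k\}$, then
\[\|Q_l(\xi\otimes\eta)\|\le\gamma^{-r/2}\|\xi\|\|\eta\|\qquad(\xi\in H_n,\ \eta\in H_k).\]
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $r\ge1$, the representation $U^l$ occurs exactly once in each of $H_{n-1}\otimes H_{k-1}$ and $H_n\otimes H_k$. By Schur's lemma and \eqref{eqn:W}, $W^*$ maps the second copy onto the first and multiplies norms there by a constant $c\ge\gamma^{1/2}$. Write $\xi=\sum_i\xi_i\otimes e_i$ and $\eta=\sum_if_i\otimes\eta_i$ with $\xi_i\in H_{n-1}$ and $\eta_i\in H_{k-1}$. Then $W^*(\xi\otimes\eta)=\sum_i\xi_i\otimes\eta_i$. Since $W^*Q_l=Q_lW^*$, the induction hypothesis and the Cauchy--Schwarz inequality give
\[\gamma^{1/2}\|Q_l(\xi\otimes\eta)\|\le\sum_i\|Q_l(\xi_i\otimes\eta_i)\|\le\gamma^{-(r-1)/2}\sum_i\|\xi_i\|\|\eta_i\|\le\gamma^{-(r-1)/2}\|\xi\|\|\eta\|.\qedhere\]
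\end{proof}

On each $H_1^{\otimes m}$ with $m\ge1$, let $R$ be the unitary that moves the last tensor factor to the front.

\begin{lem}\label{lem:injective}
For $n\ge1$, the map $A:H_n\to H_{n+2}$ given by $A\xi=\Pi_{n+2}R(\xi\otimes t)$ is injective.
\end{lem}

\begin{proof}
Suppose that $A\xi=0$ and $\|\xi\|=1$. Since $R(\xi\otimes t)=\pm\sum_ie_i\otimes\xi\otimes f_i$ and $\Pi_{n+2}\le\Pi_{n+1}\otimes1$, the vector
\[\zeta=\sum_i\Pi_{n+1}(e_i\otimes\xi)\otimes f_i\in H_{n+1}\otimes H_1\]
is orthogonal to $H_{n+2}$. So it lies in the copy of $U^n$, which by \eqref{eqn:W} is the range of $W_{n+1,1}$. Thus $\zeta=\sum_i\Pi_{n+1}(\eta\otimes e_i)\otimes f_i$ for some $\eta\in H_n$, and
\[\Pi_{n+1}(e_i\otimes\xi)=\Pi_{n+1}(\eta\otimes e_i)\qquad(1\le i\le N).\]
Summing the squared norms and using \eqref{eqn:partial-vector}, we find that $\|\eta\|=1$. Moreover $e_i\otimes\xi-\eta\otimes e_i=\Pi_{n+1}^\perp(e_i\otimes\xi)-\Pi_{n+1}^\perp(\eta\otimes e_i)$, so \eqref{eqn:partial-vector} also gives
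\[\sum_i\|e_i\otimes\xi-\eta\otimes e_i\|^2\le4\rho^{-1}.\]
On the other hand, because $n\ge1$ we have $\sum_i\langle e_i\otimes\xi|\eta\otimes e_i\rangle=\langle R\xi|\eta\rangle$, as one checks on elementary tensors. The left-hand side above therefore equals $2N-2\operatorname{Re}\langle R\xi|\eta\rangle\ge2N-2$. Hence $\gamma\le1$, a contradiction.
\end{proof}

\subsection{Fourier coefficients of states}

\begin{prop}\label{prop:decay}
Let $2\le p<\infty$ and $\theta=\max\{\rho^{-1/p},\gamma^{-1/2}\}<1$. Then
\[\|U^n_{\xi,\eta}\|_{C^*_p}\le(n+1)\theta^n\]
for all unit vectors $\xi,\eta\in H_n$. In particular, $\|\varphi_n\|\to0$ for every state $\varphi$ on $C^*_p$.
\end{prop}

\begin{proof}
Put $x=U^n_{\xi,\eta}$ and $M=(n+1)\theta^n$. Let $\psi$ be a linear functional on $\Pol$, and let $\xi',\eta'\in H_k$ be unit vectors. We decompose $U^n\otimes U^k$ into irreducibles and apply Lemma \ref{lem:entangled}. With $l=n+k-2r$ and $0\le r\le\min\{n,k\}$, this gives
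\[|\psi(xU^k_{\xi',\eta'})|\le\sum_r\|\psi_l\|\,\|Q_l(\xi\otimes\xi')\|\,\|Q_l(\eta\otimes\eta')\|\le|\psi|_\theta\sum_r\theta^{n+k-2r}\gamma^{-r}\le M\theta^k|\psi|_\theta,\]
because $\theta^2\gamma\ge1$. In other words, $|\psi(x\,\cdot\,)|_\theta\le M|\psi|_\theta$. The same is true of $x^*$, which by (b) is also a coefficient of $U^n$ at unit vectors. Iterating and evaluating at $1$, we obtain
\[|\psi((x^*x)^m)|\le M^{2m}|\psi|_\theta\qquad(m\in\N).\]
If $\|\psi\|_{L_p}<\infty$, then $|\psi|_\theta<\infty$ by \eqref{eqn:Lp-to-decay}. Hence $\|x\|_{C^*_p}\le M$ by Lemma \ref{lem:moments}. The last assertion follows from $\langle\varphi_n\xi|\eta\rangle=\varphi(U^n_{\xi,\eta})$.
\end{proof}

\subsection{Fourier coefficients of traces}

\begin{prop}\label{prop:monotone}
If $\tau$ is a tracial linear functional on $\Pol$, then $\|\tau_n\|\le\|\tau_{n+2}\|$ for all $n\ge1$.
\end{prop}

\begin{proof}
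Let $T_m=(\iota\otimes\tau)U^{\otimes m}$, so that $\tau_m$ is the restriction of $T_m$ to the reducing subspace $H_m$. The entries of $T_m$ are the numbers $\tau(u_{i_1j_1}\cdots u_{i_mj_m})$. Since $\tau$ is tracial, $T_m$ commutes with the unitary $R$, and hence so does $T_m^*$. Since $1\otimes t$ and its adjoint are intertwiners, we also have
\[T_{n+2}(1\otimes t)=(1\otimes t)T_n,\qquad T_{n+2}^*(1\otimes t)=(1\otimes t)T_n^*.\]
As $\Pi_{n+2}$ commutes with $T_{n+2}$ and $T_{n+2}^*$, it follows that
\[\tau_{n+2}^*\tau_{n+2}A=A\,\tau_n^*\tau_n.\]
By Lemma \ref{lem:injective}, every eigenvalue of $\tau_n^*\tau_n$ is an eigenvalue of $\tau_{n+2}^*\tau_{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $\tau$ be a tracial state on $C^*_p$ and let $n\ge1$. By Propositions \ref{prop:monotone} and \ref{prop:decay}, $\|\tau_n\|\le\|\tau_{n+2j}\|\to0$ as $j\to\infty$. So $\tau_n=0$ for all $n\ge1$, which means that $\tau=h$.
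\end{proof}

\section{Application: exotic quantum group norms} \label{section:applications}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \eqref{unique} is Theorem \ref{thm:trace}. For the other parts, note that by Theorem \ref{thm:norm} the function $p\mapsto\|\chi\|_{C^*_p}$ is strictly increasing on $(2,\infty)$, with values less than $N$.

\eqref{exotic}. Choose $2<p'<p$. Then
\[\|\chi\|_{C(O_F^+)}\le\|\chi\|_{C^*_{p'}}<\|\chi\|_{C^*_p}<N=\epsilon(\chi)\le\|\chi\|_{C_u(O_F^+)}.\]
Neither surjection is isometric, so neither is injective. We saw in Section \ref{section:prelims} that $\|\cdot\|_{C^*_p}$ is a quantum group norm, and it is therefore exotic.

\eqref{noniso}. Let $p,p'\in(2,\infty)$, and let $\Theta:C^*_p\to C^*_{p'}$ be a $\ast$-isomorphism that intertwines the coproducts. Then $V=[v_{ij}]=[\Theta(u_{ij})]$ is an irreducible unitary representation of the compact quantum group $(C^*_{p'},\Delta)$. It is equivalent to some $U^n$. Otherwise the orthogonality relations would give $h(y^*v_{ij})=0$ for all $y\in\Pol$, and by density for $y=v_{ij}$, contradicting $\sum_iv_{ij}^*v_{ij}=1$. The dimensions $d_n$ are strictly increasing, so $V\cong U$ and $\Theta(\chi)=\chi$. Thus $\|\chi\|_{C^*_p}=\|\chi\|_{C^*_{p'}}$, and $p=p'$.

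Finally, fix $2<p<\infty$. The algebra $C_u(O_F^+)$ has two distinct tracial states, $h$ and $\epsilon$, while $C^*_p$ has only one. That one is not faithful, since it vanishes on the kernel of $C^*_p\to C(O_F^+)$, which is non-zero by \eqref{exotic}. By contrast, the trace $h$ is faithful on $C(O_F^+)$, as any trace is on the image of its GNS representation. Hence $C^*_p$ is isomorphic to neither $C_u(O_F^+)$ nor $C(O_F^+)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} T. Banica, \textit{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

\bibitem{Br} M. Brannan, \textit{Approximation properties for free orthogonal and free unitary quantum groups}, J. Reine Angew. Math. \textbf{672} (2012), 223--251.

\bibitem{BrCo} M. Brannan and B. Collins, \textit{Highly entangled, non-random subspaces of tensor products from quantum groups}, Comm. Math. Phys. \textbf{358} (2018), 1007--1025.

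\bibitem{BrRu} M. Brannan and Z.-J. Ruan, \textit{$L_p$-representations of discrete quantum groups}, J. Reine Angew. Math. \textbf{732} (2017), 165--210; arXiv:1404.4133.

\bibitem{BrGu} N. P. Brown and E. Guentner, \textit{New C$^\ast$-completions of discrete groups and related spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1181--1193.

\bibitem{CoHaHo} M. Cowling, U. Haagerup and R. Howe, \textit{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{DeFrYa} K. De Commer, A. Freslon and M. Yamashita, \textit{CCAP for universal discrete quantum groups}, Comm. Math. Phys. \textbf{331} (2014), 677--701.

\bibitem{FrSkWa} A. Freslon, A. Skalski and S. Wang, \textit{Tracial central states on compact quantum groups}, arXiv:2407.19314.

\bibitem{FrVe} A. Freslon and R. Vergnioux, \textit{The radial MASA in free orthogonal quantum groups}, J. Funct. Anal. \textbf{271} (2016), 2776--2807.

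\bibitem{HeLaSi} D. Heinig, T. de Laat and T. Siebenand, \textit{Group C$^\ast$-algebras of locally compact groups acting on trees}, arXiv:2011.11265.

\bibitem{Jo} V. F. R. Jones, \textit{The annular structure of subfactors}, in Essays on geometry and related topics, Monogr. Enseign. Math. \textbf{38} (2001), 401--463.

\bibitem{KKSV} M. Kalantar, P. Kasprzak, A. Skalski and R. Vergnioux, \textit{Noncommutative Furstenberg boundary}, Anal. PDE \textbf{15} (2022), 795--842.

\bibitem{KySo} D. Kyed and P. M. So{\l}tan, \textit{Property (T) and exotic quantum group norms}, J. Noncommut. Geom. \textbf{6} (2012), 773--800.

\bibitem{LaSi} T. de Laat and T. Siebenand, \textit{Exotic group C$^\ast$-algebras of simple Lie groups with real rank one}, arXiv:1912.02128.

\bibitem{Ok} R. Okayasu, \textit{Free group C$^\ast$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014), 1450065.

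\bibitem{VaVe} S. Vaes and R. Vergnioux, \textit{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{VaWa} A. Van Daele and S. Wang, \textit{Universal quantum groups}, Internat. J. Math. \textbf{7} (1996), 255--263.

\bibitem{Ve} R. Vergnioux, \textit{The property of rapid decay for discrete quantum groups}, J. Operator Theory \textbf{57} (2007), 303--324.

\bibitem{VeWa} R. Vergnioux and X. Wang, \textit{Maximal amenability of the radial subalgebra in free quantum group factors}, arXiv:2401.07785.

\bibitem{Wo} S. L. Woronowicz, \textit{Compact quantum groups}, in Sym\'etries quantiques (Les Houches, 1995), North-Holland, Amsterdam, 1998, 845--884.

\end{thebibliography}

\end{document}
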